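\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\alp}{\boldsymbol{\alpha}}
\newcommand{\bet}{\boldsymbol{\beta}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\K}{\mathbf{K}_\ast}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The nonlinear Dirac approximation]{A short proof of the nonlinear Dirac approximation in honeycomb structures}
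\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arbunich and Sparber proved that weakly nonlinear wave packets at a Dirac point of a honeycomb potential are described, with a second order error, by a nonlinear Dirac system and its first corrector. We give a short proof of their theorem, under weaker regularity assumptions. It uses one product estimate, one linear identity, and a Picard iteration started at the approximation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Electrons in graphene and light in hexagonal photonic crystals are commonly modeled by an operator $H=-\Delta+V_{\rm per}$ on $\R^2$, with a potential of honeycomb symmetry. Fefferman and Weinstein showed that the bands of $H$ generically touch in cones, at the \emph{Dirac points} \cite{FW1}, and that linear wave packets concentrated there follow a massless Dirac equation \cite{FW3}. In semi-classical scaling, the corresponding weakly nonlinear problem is
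\begin{equation}\label{NLS}
i\eps\partial_t\Psi^\eps=-\eps^2\Delta\Psi^\eps+V_{\rm per}\Big(\frac{\x}{\eps}\Big)\Psi^\eps+\eps\,\cN(\Psi^\eps),\qquad \Psi^\eps_{\mid t=0}=\Psi^\eps_0,
\end{equation}
where $0<\eps\le1$, $\cN(z)=\kappa|z|^2z$ and $\kappa=\pm1$.

Let $\Phi_1,\Phi_2$ be the Bloch waves at a Dirac point of energy $\mu_\ast$. It was predicted in \cite{FW2} that the amplitudes of a packet $u_0=\alpha_1(t,\x)\Phi_1(\y)+\alpha_2(t,\x)\Phi_2(\y)$, with $\y=\x/\eps$, obey
\begin{equation}\label{NLD}
\left\{
\begin{aligned}
&\partial_t\alpha_1+\overline{\lambda}_\#(\partial_{x_1}+i\partial_{x_2})\alpha_2=-i\kappa\big(b_1|\alpha_1|^2+2b_2|\alpha_2|^2\big)\alpha_1,\\
&\partial_t\alpha_2+\lambda_\#(\partial_{x_1}-i\partial_{x_2})\alpha_1=-i\kappa\big(b_1|\alpha_2|^2+2b_2|\alpha_1|^2\big)\alpha_2,
\end{aligned}
\right.
\end{equation}
with constants defined in Section \ref{sec:pre}. Arbunich and Sparber justified this model in \cite[Theorem 5.4]{AS}. They constructed a corrector $u_1$ such that the bound
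\begin{equation}\label{goal}
\Big\|\Psi^\eps(t)-e^{-i\mu_\ast t/\eps}(u_0+\eps u_1)\Big(t,\cdot,\frac{\cdot}{\eps}\Big)\Big\|_{H^s_\eps}=\mathcal O(\eps^2),\qquad s>1,
\end{equation}
if it holds at $t=0$, persists on every compact time interval on which the amplitudes exist. Here $H^s_\eps$ is the semi-classical Sobolev space.

Their proof adapts the method of \cite{GMS}. One adds a term $\eps^2u_2$ to the approximation, bounds the scaled derivatives of the sum in $L^\infty$, and bounds its remainder in $H^s_\eps$. A local solution of \eqref{NLS} is then compared with this sum by means of a scaled Gagliardo--Nirenberg inequality, a Moser-type lemma from \cite{Ra}, and a continuation argument. The recent one-dimensional result of Danesi \cite{Da} follows the same scheme, with one term less. Xie and Zhu \cite{XZ} treat fractional Laplacians, using a Bloch decomposition. For related coupled mode equations, Dohnal, Helfmeier and Wahlers \cite{DH,DW} work with $L^1$ norms in Bloch variables. This avoids higher order terms, but gives a leading order bound in $L^\infty$ rather than \eqref{goal}.

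The purpose of this note is to prove \eqref{goal} more directly. We rely on three observations.
\begin{enumerate}
\item In the variable $\y$, the claim is that the error is $\mathcal O(\eps)$ in the fixed algebra $H^s(\R^2)$. The wave packet is large in this space, but it is bounded \emph{as a multiplier}. This one estimate replaces the $L^\infty$ bounds, the Gagliardo--Nirenberg inequality and the Moser-type lemma.
\item The two-term approximation already solves the \emph{integral} form of \eqref{NLS} to the required accuracy. The second order cell problem is used only once, in a linear identity. Its solution never enters the nonlinearity, and after a frequency cut-off no Sobolev estimate on the remainder is needed beyond $L^2$.
\item Picard's iteration, started at the approximation, converges on the whole time interval. It gives existence and the error bound together, so there is no local theory and no continuation argument.
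\end{enumerate}
The analytic tools are Plancherel's theorem, Young's inequality, elliptic regularity and interpolation. The resulting Theorem \ref{thm:main} contains that of \cite{AS}. It asks for fewer derivatives of the amplitudes, and it also covers initial errors as large as a small multiple of $\eps$.

The profiles and their equations are those of \cite{AS}, and the devices above have well-known antecedents. Treating the approximation as a bounded coefficient in the error equation of a cubic problem goes back at least to \cite{KSM}. Frequency cut-offs of amplitudes are standard in modulation theory \cite{SU}, and estimating a remainder only after integration in time is the classical principle of averaging \cite{SVM}.

\medskip

Section \ref{sec:pre} fixes the setting, and Section \ref{sec:multi} introduces the profiles. The first two observations are proved in Section \ref{sec:math}. The main theorem is stated and proved in Section \ref{sec:stab}.

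\section{Preliminaries on Dirac points}\label{sec:pre}

Let $\Lambda\subset\R^2$ be the equilateral triangular lattice, $Y$ a period cell, and $R$ the clockwise rotation by $2\pi/3$. A \emph{honeycomb lattice potential} is a smooth, real, $\Lambda$-periodic function which is even and $R$-invariant about some point. We take this point to be the origin. Its position is immaterial, since the symmetries will only be used to evaluate averages over $Y$.

Fix a vertex $\K$ of the Brillouin zone. Let $L^2_{\K}$ be the space of locally square integrable functions with $p(\y+\mathbf v)=e^{i\K\cdot\mathbf v}p(\y)$ for $\mathbf v\in\Lambda$, with inner product
\[
\langle p,q\rangle=\frac1{|Y|}\int_Y\overline p\,q\,d\y.
\]
Its smooth elements form the space $C^\infty_{\K}$. Put $\tau=e^{2\pi i/3}$.

\begin{hyp}\label{ass}
$V_{\rm per}$ is a honeycomb lattice potential, and $\mu_\ast$ is a double eigenvalue of $H$ on $L^2_{\K}$, with orthonormal eigenfunctions satisfying
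\[
\Phi_j(R^\ast\y)=\tau^j\Phi_j(\y),\quad j=1,2,\qquad \Phi_2(\y)=\overline{\Phi_1(-\y)}.
\]
\end{hyp}

This holds at every Dirac point in the sense of \cite{FW1,AS}. The operator $L_0=\mu_\ast-H$ is self-adjoint on $L^2_{\K}$, with compact resolvent. We write $L_0^{-1}$ for its inverse on $\{\Phi_1,\Phi_2\}^\perp$, extended by zero on the kernel. By elliptic regularity, $\Phi_j\in C^\infty_{\K}$ and $L_0^{-1}$ preserves $C^\infty_{\K}$.

The next computation is known \cite{FW1,FW2,AS}, and serves only to identify the coefficients in \eqref{NLD}. Set $b_j=\langle\Phi_1,|\Phi_j|^2\Phi_1\rangle$.

\begin{lemma}\label{lem:sym}
There is $\lambda_\#\in\C$ such that, with
\[
D=\begin{pmatrix}0&\overline\lambda_\#(\partial_{x_1}+i\partial_{x_2})\\ \lambda_\#(\partial_{x_1}-i\partial_{x_2})&0\end{pmatrix},
\]
every $f=a_1(\x)\Phi_1(\y)+a_2(\x)\Phi_2(\y)$ satisfies, for $n=1,2$,
\[
\langle\Phi_n,2\nabla_\x\cdot\nabla_\y f\rangle=i(D\mathbf a)_n,\qquad
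\langle\Phi_n,\cN(f)\rangle=\kappa\big(b_1|a_n|^2+2b_2|a_{3-n}|^2\big)a_n.
\]
\end{lemma}

\begin{proof}
Let $\mathbf c_{jk}=\langle\Phi_j,\nabla\Phi_k\rangle\in\C^2$. The substitution $\y\mapsto R^\ast\y$ gives $R\mathbf c_{jk}=\tau^{k-j}\mathbf c_{jk}$. Hence $\mathbf c_{jj}=0$, and $\mathbf c_{12}$ is a multiple of $(1,i)$. Define $\lambda_\#$ by $2\mathbf c_{12}=i\overline\lambda_\#(1,i)$, as in \cite{FW1}. Since $\mathbf c_{21}=-\overline{\mathbf c_{12}}$, the first identity follows.

The same substitution multiplies $\langle\Phi_n,\Phi_j\overline\Phi_k\Phi_l\rangle$ by $\tau^{j+l-k-n}$. This number therefore vanishes unless $\{j,l\}=\{k,n\}$. As $|\Phi_2(\y)|=|\Phi_1(-\y)|$, the remaining terms give the second identity.
\end{proof}

\section{The two-scale profiles}\label{sec:multi}

Fix a compact time interval $I=[0,T_\ast]$.

\begin{definition}
For $m\ge0$, let $\cP^m$ be the space of finite sums
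\[
f(t,\x,\y)=\sum_k a_k(t,\x)\,p_k(\y),\qquad a_k\in C(I;H^m(\R^2)),\quad p_k\in C^\infty_{\K}.
\]
\end{definition}

The operators $\nabla_\y$, $L_0$ and $L_0^{-1}$ act on the $p_k$ only, so they preserve $\cP^m$. We write
\[
L_1=i\partial_t+2\nabla_\x\cdot\nabla_\y,\qquad \cN'(z)w=\kappa\big(2|z|^2w+z^2\overline w\big).
\]
Given a solution $\alp$ of \eqref{NLD}, the profiles in \eqref{goal} are
\begin{equation}\label{profiles}
\begin{gathered}
u_0=\alpha_1\Phi_1+\alpha_2\Phi_2,\qquad u_1=\beta_1\Phi_1+\beta_2\Phi_2+u_1^\perp,\\
u_1^\perp=L_0^{-1}\big(\cN(u_0)-L_1u_0\big)=L_0^{-1}\big(\cN(u_0)-2\nabla_\x\cdot\nabla_\y u_0\big).
\end{gathered}
\end{equation}
Here $\bet$ solves the inhomogeneous linearized Dirac system of \cite[Section 3.2]{AS}, which in our notation reads
\begin{equation}\label{linD}
\partial_t\beta_n+(D\bet)_n=i\Delta\alpha_n+i\big\langle\Phi_n,L_1u_1^\perp-\cN'(u_0)u_1\big\rangle,\qquad n=1,2.
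\end{equation}
The following lemma contains all that we need from the two systems.

\begin{lemma}\label{lem:cell}
Let $r\ge2$, and let $\alp\in C(I;H^{r+1})^2$ and $\bet\in C(I;H^r)^2$ solve \eqref{NLD} and \eqref{linD}. Then $u_0,u_1\in\cP^r$, and there is $g\in\cP^1$ such that
\begin{equation}\label{cell}
\begin{gathered}
L_0u_0=0,\qquad L_0u_1+L_1u_0=\cN(u_0),\\
L_1u_1+\Delta_\x u_0-\cN'(u_0)u_1=L_0g.
\end{gathered}
\end{equation}
Moreover, $\partial_tu_0$, $\partial_tu_1$ and $\partial_tg$ belong to $\cP^0$.
\end{lemma}

\begin{proof}
Put $F=L_1u_1+\Delta_\x u_0-\cN'(u_0)u_1$. By Lemma \ref{lem:sym}, the system \eqref{NLD} says that $\cN(u_0)-L_1u_0$ is orthogonal to $\Phi_1$ and $\Phi_2$, and \eqref{linD} says the same of $F$. Thus \eqref{cell} holds with $g=L_0^{-1}F$.

It remains to count derivatives. The coefficients of $u_1^\perp$ are first derivatives of $\alp$ and cubic expressions in $\alp$, so $u_0,u_1\in\cP^r$. For $j=0,1,2$ we obtain, in turn,
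\begin{align*}
\partial_t^ju_0&\in\cP^{3-j}&&\text{from \eqref{NLD} and its time derivative,}\\
\partial_t^ju_1^\perp&\in\cP^{2-j}&&\text{from \eqref{profiles},}\\
\partial_t^ju_1&\in\cP^{2-j}&&\text{from \eqref{linD} and its time derivative.}
\end{align*}
Hence $F\in\cP^1$ and $\partial_tF\in\cP^0$, and the same holds for $g$. The cubic terms in this count cause no loss: each has all its factors in the algebra $H^2$, or else has two factors in $H^2\subset L^\infty$ and is needed only in $L^2$.
\end{proof}

\section{Estimates for the approximate solution}\label{sec:math}

From now on $s>1$ is real, $r=\max\{s,2\}$, and $\|\cdot\|$ is the norm of $H^s(\R^2)$. All constants are independent of $\eps\in(0,1]$ and $t\in I$.

\subsection{The microscopic frame}
With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, the semi-classical norm is
\begin{equation}\label{scale}
\|a\|_{H^s_\eps}:=\|\langle\eps\xi\rangle^s\,\widehat a\|_{L^2}=\eps\,\|a(\eps\,\cdot)\|.
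\end{equation}
For integer $s$ it is equivalent, uniformly in $\eps$, to $\sum_{|\gamma|\le s}\|(\eps\partial)^\gamma a\|_{L^2}$, and hence to the norm used in \cite{AS}. In terms of $\psi(t,\y)=e^{i\mu_\ast t/\eps}\Psi^\eps(t,\eps\y)$, equation \eqref{NLS} becomes $i\partial_t\psi+\eps^{-1}(\mu_\ast-H)\psi=\cN(\psi)$. Its integral form is
\begin{equation}\label{duhamel}
\psi(t)=U(t)\psi_0-i\int_0^tU(t-t')\,\cN(\psi(t'))\,dt',
\end{equation}
where $\psi_0=\Psi_0^\eps(\eps\,\cdot)$ and $U(t)=e^{it(\mu_\ast-H)/\eps}$ acts on $L^2(\R^2)$.

All derivatives of $V_{\rm per}$ are bounded. By elliptic regularity, $(H+c)^k\colon H^{2k}\to L^2$ is therefore an isomorphism for $c>\|V_{\rm per}\|_{L^\infty}$ and every integer $k\ge0$. It commutes with the unitary group $U(t)$. By interpolation, $U(t)$ is a strongly continuous group on $H^s$ with
\begin{equation}\label{group}
\|U(t)w\|\le M\|w\|,
\end{equation}
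which is the bound of \cite[Lemma 4.3]{GMS}.

For a profile $f$ we write
\[
[f](t,\y)=f(t,\eps\y,\y).
\]
Let $J$ be the Fourier multiplier in $\x$ whose symbol is the indicator function of $\{|\eps\xi|\le1\}$.

\begin{lemma}\label{lem:est}
With constants depending on $f$, we have
\begin{align}
\|[f]\,w\|&\le C\|w\|&&\text{for } f\in\cP^s,\ w\in H^s,\label{mult}\\
\|[Jf]\|+\|[\eps\nabla_\x Jf]\|&\le C\eps^{-1}&&\text{for } f\in\cP^0,\label{low}\\
\|[f]-[Jf]\|&\le C\eps&&\text{for } f\in\cP^r.\label{high}
\end{align}
\end{lemma}

\begin{proof}
A function in $C^\infty_{\K}$ is bounded with all its derivatives, so multiplication by it is bounded on $H^s$. It thus suffices to treat a single coefficient $a(\x)$ in place of $f$.

Since $\langle\xi\rangle^s\le C(\langle\xi'\rangle^s+|\xi-\xi'|^s)$, Young's inequality and a change of variables give
\[
\|a(\eps\,\cdot)\,w\|\le C\Big(\|\widehat a\|_{L^1}\|w\|+\eps^{s-1}\big\||\xi|^s\widehat a\big\|_{L^2}\|\widehat w\|_{L^1}\Big)\le C\|a\|\,\|w\|.
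\]
The last step uses $s>1$, which implies $\eps^{s-1}\le1$ and $\|\widehat w\|_{L^1}\le C\|w\|$. This proves \eqref{mult}. The case $\eps=1$ is the algebra property of $H^s$.

The other two bounds follow from \eqref{scale}, because $\langle\eps\xi\rangle^s\le C$ for $|\eps\xi|\le1$, while $\langle\eps\xi\rangle^s\le C|\eps\xi|^r\le C\eps^2|\xi|^r$ for $|\eps\xi|>1$.
\end{proof}

\subsection{The defect in Duhamel's formula}
We now insert the two-term approximation into \eqref{duhamel}.

\begin{proposition}\label{prop:defect}
Under the hypotheses of Lemma \ref{lem:cell}, the function $v=[u_0+\eps u_1]$ belongs to $C(I;H^s)$ and satisfies
\[
\Big\|v(t)-U(t)v(0)+i\int_0^tU(t-t')\,\cN(v(t'))\,dt'\Big\|\le C_0\,\eps,\qquad t\in I.
\]
\end{proposition}

\begin{proof}
Put $u=u_0+\eps u_1$. Both $u$ and
\[
\cN(u)=\cN(u_0)+\eps\cN'(u_0)u_1+\eps^2\cN'(u_1)u_0+\eps^3\cN(u_1)
\]
are polynomials in $\eps$ with coefficients in $\cP^r$. In particular $v\in C(I;H^s)$. The chain rule gives
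\[
\big(i\partial_t+\eps^{-1}(\mu_\ast-H)\big)[f]=[\cL f],\qquad \cL=\eps^{-1}L_0+L_1+\eps\Delta_\x,
\]
and by \eqref{cell},
\begin{equation}\label{identity}
\cL(u-\eps^2g)=\cN(u)+\eps^2G,
\end{equation}
where
\[
G=\Delta_\x u_1-L_1g-\cN'(u_1)u_0-\eps\cN(u_1)-\eps\nabla_\x\cdot\nabla_\x g.
\]
By Lemma \ref{lem:cell}, the first four terms of $G$ lie in $\cP^0$, and so does $\nabla_\x g$. Hence $\|[JG]\|\le C\eps^{-1}$ by \eqref{low}.

Apply $J$, which commutes with $\cL$, to \eqref{identity}, and set
\[
z=[Ju]-\eps^2[Jg],\qquad h=[J\cN(u)]+\eps^2[JG].
\]
Then $z\in C^1(I;H^m)$ for every $m$, and $i\partial_tz+\eps^{-1}(\mu_\ast-H)z=h$. Therefore
\[
z(t)-U(t)z(0)+i\int_0^tU(t-t')\,h(t')\,dt'=0.
\]
Since $v=[u]$ and $\cN(v)=[\cN(u)]$, the bounds \eqref{low} and \eqref{high} give
\[
\|z-v\|+\|h-\cN(v)\|\le C\eps.
\]
By \eqref{group}, replacing $z$ with $v$ and $h$ with $\cN(v)$ in the preceding identity changes its left-hand side by $\mathcal O(\eps)$.
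\end{proof}

\section{Existence and stability}\label{sec:stab}

We can now state and prove the approximation theorem.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, and let $s>1$ and $r=\max\{s,2\}$. Let
\[
\alp\in C([0,T);H^{r+1}(\R^2))^2,\qquad \bet\in C([0,T);H^r(\R^2))^2
\]
solve \eqref{NLD} and \eqref{linD}, and define $u_0,u_1$ by \eqref{profiles}. For every $T_\ast\in[0,T)$ there is $C_\ast\ge1$ with the following property. If $\eps\in(0,1]$ and the initial error
\[
\delta=\Big\|\Psi_0^\eps-(u_0+\eps u_1)\Big(0,\cdot,\frac\cdot\eps\Big)\Big\|_{H^s_\eps}
\]
satisfies $C_\ast(\delta+\eps^2)\le\eps$, then \eqref{NLS} has a unique solution $\Psi^\eps\in C([0,T_\ast];H^s_\eps)$, and
\[
\sup_{0\le t\le T_\ast}\Big\|\Psi^\eps(t)-e^{-i\mu_\ast t/\eps}(u_0+\eps u_1)\Big(t,\cdot,\frac\cdot\eps\Big)\Big\|_{H^s_\eps}\le C_\ast(\delta+\eps^2).
\]
In particular, if $\delta\le c\,\eps^2$ for some $c>0$, then for all $\eps\le\eps_0:=1/(C_\ast(c+1))$ the solution exists on $[0,T_\ast]$ and the error is at most $C_\ast(c+1)\eps^2$.
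\end{theorem}

In \cite[Theorem 5.4]{AS} the amplitudes $\alp$ and $\bet$ take values in $H^S$ and $H^{S-2}$, with $S>s+3$. Since then $S-2>s+1>r$, that theorem is a special case of the last assertion.

\begin{proof}
Let $v$ be as in Proposition \ref{prop:defect}, and suppose that $\varphi,\chi\in H^s$ both lie within distance $1$ of $v(t)$. By \eqref{mult} and the algebra property, $\varphi$, $\chi$ and their conjugates are multipliers of $H^s$, with norms bounded by a constant $B$. The identity
\[
|\varphi|^2\varphi-|\chi|^2\chi=\big(|\varphi|^2+|\chi|^2\big)(\varphi-\chi)+\varphi\chi\,\overline{(\varphi-\chi)}
\]
then gives
\begin{equation}\label{lip}
\|\cN(\varphi)-\cN(\chi)\|\le3B^2\|\varphi-\chi\|.
\end{equation}
Set
\[
A=3MB^2,\qquad C_\ast=(M+C_0)e^{AT_\ast},\qquad \eta=(M+C_0)\frac{\delta+\eps^2}{\eps},
\]
so that the hypothesis reads $\eta e^{AT_\ast}\le1$.

Denote the right-hand side of \eqref{duhamel} by $\Gamma\psi$, and define $\psi^{(0)}=v$ and $\psi^{(n+1)}=\Gamma\psi^{(n)}$ in $C(I;H^s)$. We claim that
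\begin{equation}\label{picard}
\|\psi^{(n+1)}(t)-\psi^{(n)}(t)\|\le\eta\,\frac{(At)^n}{n!},\qquad t\in I.
\end{equation}
For $n=0$ this follows from Proposition \ref{prop:defect} and \eqref{group}, since $\|\psi_0-v(0)\|=\delta/\eps$ by \eqref{scale}. Suppose that it holds for all indices below some $n\ge1$. Summing, we see that $\psi^{(n-1)}(t)$ and $\psi^{(n)}(t)$ lie within distance $\eta e^{At}\le1$ of $v(t)$. Hence \eqref{group} and \eqref{lip} yield
\[
\|\psi^{(n+1)}(t)-\psi^{(n)}(t)\|\le A\int_0^t\|\psi^{(n)}(t')-\psi^{(n-1)}(t')\|\,dt'\le\eta\,\frac{(At)^n}{n!}.
\]

By \eqref{picard}, the iterates converge in $C(I;H^s)$ to a solution $\psi$ of \eqref{duhamel}, and $\|\psi(t)-v(t)\|\le\eta e^{AT_\ast}$. Multiplying by $\eps$ and using \eqref{scale}, we obtain the asserted estimate. Finally, $\cN$ is Lipschitz on bounded subsets of $H^s$, so Gronwall's lemma gives uniqueness in $C(I;H^s)$.
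\end{proof}

\begin{remark}
The profile $-g$ is the second corrector $u_2$ of \cite{AS}. The differential remainder of $u_0+\eps u_1+\eps^2u_2$ contains $\Delta_\x u_1$ and $\Delta_\x u_2$, for which the hypotheses of \cite[Theorem 5.4]{AS} give only the regularity $H^{S-4}$ and $H^{S-5}$. A direct estimate of that remainder in $H^s_\eps$ thus calls for $S\ge s+5$, which is no restriction for the Schwartz initial amplitudes considered there. The cut-off $J$ serves only to reach the whole range $S>s+3$, and the lower regularity of Theorem \ref{thm:main}. If the amplitudes lie in every $H^m$, it can be deleted from the proof.
\end{remark}

\end{document}
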